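\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Var}{{\rm Var}_{\mathbb C}}
\newcommand{\Vect}{{\rm Vect}_{\mathbb C}}
\newcommand{\KK}{K_0^{\rm fGr}(\Var)}
\newcommand{\LLL}{{\mathbb L}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newenvironment{remark}{\par\smallskip\noindent{\bf Remark.}}{\smallskip\par}
\newenvironment{remarks}{\par\smallskip\noindent{\bf Remarks.}}{\smallskip\par}
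\newenvironment{example}{\par\smallskip\noindent{\bf Example.}}{\smallskip\par}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{ $\square$\smallskip\par}

\title{Effective exponents and Macdonald type equations for varieties with actions of finite groups
\footnote{Math. Subject Class.: 14L30, 18F30, 55M35. Keywords: Grothendieck rings,
power structures, effectiveness, wreath products, fermion shift.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact range of validity of the effectiveness theorem and of the Macdonald type
equation stated by Gusein-Zade, Luengo and Melle-Hern\'andez for varieties with actions of finite
groups. We show that no power structure over the Grothendieck ring of such varieties is effective.
For both natural power structures we give a geometric formula valid for all actions, and we prove
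that an exponent preserves effectiveness if and only if it is the class of a free action.
We compute the generating series of the generalized higher order Euler characteristics of wreath
products for an arbitrary additive fermion shift and characterize the shifts for which it is of
Macdonald type. In orders greater than one the shifts used so far are not among them, unless they
vanish. We construct a non-trivial shift which works in every order.
\end{abstract}

\section{Introduction}\label{sec:intro}

A power structure over a ring allows one to raise a series $A(t)=1+a_1t+a_2t^2+\ldots$ to a power $m$
lying in the ring. For the power structure over the Grothendieck ring $K_0(\Var)$ of complex
quasi-projective varieties constructed in \cite{MRL}, one has the motivic Macdonald equation
$$
1+[X]t+[S^2X]t^2+\ldots=(1-t)^{-[X]}.
$$
This power structure is {\em effective}: if the $a_i$ and $m$ are classes of varieties, then so are the
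coefficients of $A(t)^m$.

In \cite{fGr}, S.M.~Gusein-Zade, I.~Luengo and A.~Melle-Hern\'andez introduced the Grothendieck ring
$\KK$ of varieties with actions of finite groups. Symmetric powers and configuration spaces give two
$\lambda$-structures on it, $\zeta$ and $\lambda$, and thus two power structures, $A(t)^m_\zeta$ and
$A(t)^m_\lambda$. They observed that the first one is not effective. Theorem~2 of \cite{fGr} states that
the second one is effective, and its proof gives a geometric formula for it. Theorem~4 of \cite{fGr},
following \cite[Theorem~1]{GPh}, states a Macdonald type equation for the generalized (``motivic'') Euler
characteristics of order $k$ with fermion shifts.

Neither theorem holds in the stated generality. If $x$ is the class of a point with the action of a
non-trivial group, then
$$
(1+2t)^x_\lambda=1+2xt+(x^2-x)t^2+\ldots,
$$
and $x^2-x$ is not effective. The Macdonald type equation already fails for $k=2$ and the group of order two
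(see the example in Section~\ref{sec:Macdonald}).

Here we replace both theorems by necessary and sufficient conditions. We show that a different choice of
the power structure does not help: {\em no} power structure over $\KK$ is effective
(Theorem~\ref{th:none}). For each of the two natural power structures, an exponent sends all effective
series to effective ones if and only if it is the class of a variety with a {\em free} action. These are also
exactly the effective classes for which the two structures agree (Theorem~\ref{th:exponents}). We also find
all the series whose powers with effective exponents are effective (Theorem~\ref{th:bases}). For arbitrary
actions we describe both power structures geometrically, by an alternating sum over forests
(Theorem~\ref{th:forests}). A geometric description of $A(t)^m_\zeta$ is mentioned as unknown in
\cite[Section~2]{Gen}.

We then allow an arbitrary function on $(\Q/\Z)^k$ to play the role of the fermion shift, and compute the
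generating series for wreath products (Theorem~\ref{th:series}). It is of Macdonald type if and only if
the shift satisfies a distribution relation (Theorem~\ref{th:shifts}). For $k\ge2$ this excludes the shifts
of \cite{fGr} and \cite{GPh} for all non-zero systems of weights. The equation stated in those papers becomes true
for a suitable new shift precisely when all the weights are equal
(Corollaries~\ref{cor:old} and~\ref{cor:new}).

The closest earlier results on effectiveness concern the Grothendieck ring of algebraic stacks. Its standard
power structure is not effective \cite{Stacks}, but it is effective for exponents which are varieties
(J.~Bryan and A.~Morrison \cite{BM}; see also \cite[Theorem~4.6]{Li}). Theorem~\ref{th:free} is a counterpart of the latter
fact. It needs another proof, since in $\KK$ the class $\LLL$ of the affine line is not invertible and a free
action is not identified with its quotient. The interpolation argument in Theorem~\ref{th:forests} comes from the
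theory of species (A.~Joyal \cite{Joyal}, G.~Labelle \cite{Labelle}). Theorem~\ref{th:series} rests on
H.~Tamanoi's description of homomorphisms to wreath products \cite{Tam2}. The Macdonald type equations of order one
\cite{WZ,Steklov} and those without a shift \cite{Tam1,Gen} remain valid. References to \cite{fGr} and \cite{GPh} use the numbering of
the arXiv versions.

\section{Power structures and falling factorials}\label{sec:power}

Let $R$ be a commutative ring with unity. A {\em power structure} over $R$ \cite{MRL} is an operation
$(A(t),m)\mapsto A(t)^m$ from $(1+tR[[t]])\times R$ to $1+tR[[t]]$ such that
$$
A^0=1,\quad A^1=A,\quad (AB)^m=A^mB^m,\quad A^{m+n}=A^mA^n,\quad A^{mn}=(A^n)^m,
$$
$(1+a_1t+\ldots)^m=1+ma_1t+\ldots$, and the operation commutes with the substitutions $t\mapsto t^j$.
We do not assume it to be finitely determined.

A {\em $\lambda$-structure} on $R$ is a family of series $\mu_a(t)=\sum_n\mu^n(a)t^n=1+at+\ldots$, $a\in R$, with
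$\mu_{a+b}(t)=\mu_a(t)\mu_b(t)$. Every $A(t)\in 1+tR[[t]]$ has a unique factorization
$\prod_{i\ge1}\mu_{b_i}(t^i)$, and the rule
\begin{equation}\label{eq:def-power}
A(t)^m_\mu=\prod_{i\ge1}\mu_{mb_i}(t^i)
\end{equation}
defines a power structure. In particular,
\begin{equation}\label{eq:second}
(1+at)^m_\mu=1+mat+\left(\mu^2(ma)-m\mu^2(a)\right)t^2+\ldots
\end{equation}

Some coefficients of powers turn out not to depend on the power structure at all.

\begin{proposition}\label{prop:falling}
For every $n\ge1$ there exist a series $\Theta(t)\in1+t\Z[[t]]$ with non-negative coefficients and an integer $W$
with the following property. For every power structure over any ring $R$ and every $m\in R$, the coefficient of
$t^W$ in $\Theta(t)^m$ equals $m(m-1)\cdots(m-n+1)$.
\end{proposition}

\begin{proof}
Put $w_i=2^n+2^{i-1}$ for $1\le i\le n$, $W=\sum w_i=(n+1)2^n-1$ and $N=W+1$. The only
$\alpha\in\Z_{\ge0}^n$ with $\alpha\cdot w=W$ is $(1,\ldots,1)$. Indeed, for such an $\alpha$ one has $\sum\alpha_i\le n$ and
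$\sum\alpha_i2^{i-1}\equiv-1 \bmod 2^n$. A sum of at most $n$ powers of $2$ can have $n$ non-zero binary digits
only if it consists of $n$ distinct powers.

Write $1+u_1+\ldots+u_n=\prod_{\alpha\ne0}(1+u^\alpha)^{e_\alpha}$ with $e_\alpha\in\Z$. The finite product
$\prod_{\alpha\cdot w\le W}(1+t^{\alpha\cdot w})^{e_\alpha}$ is congruent to $1+\sum t^{w_i}$ modulo $t^N$.
Multiplying it successively by suitable factors $1+v_jt^j$, $v_j\in\Z$, $N\le j<2N$, we obtain a series
$C(t)=\sum c_jt^j$ with $c_j\ge0$ for $j<N$ and $c_j>0$ for $N\le j<2N$.

We take $\Theta(t)=C(t)B(t^N)$, where $B(t)=\sum\beta_lt^l$, $\beta_0=1$, $\beta_l\in\Z_{\ge0}$.
For $(l+1)N\le j<(l+2)N$, the coefficient of $t^j$ in $\Theta(t)$ is
$$
\beta_{l+1}c_{j-(l+1)N}+\beta_lc_{j-lN}+\sum_{i<l}\beta_ic_{j-iN}.
$$
The first term is non-negative and $c_{j-lN}>0$. So all the coefficients are non-negative if
$\beta_1,\beta_2,\ldots$ are chosen successively large enough.

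Let $U(t)=(1+t)^m=1+mt+\ldots$ The map $A\mapsto A^m$ is a group homomorphism and takes series in $t^j$ to
series in $t^j$. Since only finitely many factors are involved,
$$
\Theta(t)^m\equiv\prod_{\alpha\cdot w\le W}U(t^{\alpha\cdot w})^{e_\alpha}\mod t^N.
$$
By the choice of $w$, the coefficient of $t^W$ here is the coefficient of $u_1\cdots u_n$ in
$\prod U(u^\alpha)^{e_\alpha}$. Modulo $(u_1^2,\ldots,u_n^2)$ one has $U(u^\alpha)=1+mu^\alpha$. Thus this
coefficient is the value at $m$ of an integer polynomial which depends only on $n$. For $R=\Z$ with the usual
powers it is the coefficient of $u_1\cdots u_n$ in $(1+\sum u_i)^m$. This identifies the polynomial.
\end{proof}

\begin{remark}
In the Grothendieck ring of complex algebraic stacks with affine stabilizers, take $m=[B\C^*]=(\LLL-1)^{-1}$.
Then $m(m-1)=(2-\LLL)/(\LLL-1)^2$ has a negative leading coefficient and so is not the class of a stack. Hence
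\cite[Statement~2]{Stacks} extends to all power structures over that ring: none of them is effective.
\end{remark}

\section{Effective elements of the ring $\KK$}\label{sec:ring}

All varieties are complex and quasi-projective. The ring $K=\KK$ of \cite{fGr} is additively generated by the
isomorphism classes $[Z,G]$ of pairs consisting of a finite group $G$ and a $G$-variety $Z$. The relations are
$$
[Z,G]=[Y,G]+[Z\setminus Y,G],\qquad [\ind_G^HZ,H]=[Z,G],
$$
where $Y\subset Z$ is closed and invariant, $G\subset H$, and $\ind_G^HZ=H\times_GZ$. To multiply two pairs one multiplies both
the varieties and the groups. We write $T^G$ for the class of a point with the action of $G$.

An element of $K$ is {\em effective} if it has the form $[Z,G]$. A series is effective if all its coefficients are.
Sums of effective elements are effective, as one sees by inducing to the product of the groups.
Suppose that $Z$ is partitioned into finitely many locally closed subvarieties $Z_\sigma$ which are permuted by $G$, and let
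$G_\sigma$ be their stabilizers. The two relations give
\begin{equation}\label{eq:orbits}
[Z,G]=\sum_\sigma[Z_\sigma,G_\sigma],
\end{equation}
with one $\sigma$ taken from each orbit.

Let $\Delta_G\subset Z^n$ be the set of tuples having two components in one $G$-orbit. The formulae
$$
\zeta^n(Z,G)=(Z^n,\,G\wr S_n),\qquad\lambda^n(Z,G)=(Z^n\setminus\Delta_G,\,G\wr S_n)
$$
define $\lambda$-structures on $K$ \cite[Section~5]{fGr}. From now on $\mu$ stands for either of them.

We shall use three constructions to detect non-effective elements.

First, the partition of $Z$ by the order $n$ of the isotropy group respects the relations. It gives a decomposition
$K=\bigoplus_{n\ge1}K_n$ with $K_nK_{n'}\subset K_{nn'}$. We call $n$ the {\em degree} and denote the components of
$m\in K$ by $m_n$. The components of an effective element are effective, and the effective elements of $K_1$ are the classes of
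free actions.

Second, let $P(X)\in\Z[u]$ be the virtual Poincar\'e polynomial of a variety $X$, with $P(\C)=u^2$. For $X\neq\emptyset$
it has degree $2\dim X$, and its leading coefficient is the number of irreducible components of maximal dimension.
We write $f\succ0$ if the polynomial $f$ has a positive leading coefficient. The map $[Z,G]\mapsto P(Z/G)$ is a
homomorphism on $K$. Consequently $-[Z,G]$ is not effective if $Z\ne\emptyset$.

Third, for a finitely generated group $\Gamma$, consider the $G$-variety
$$
I_\Gamma Z=\bigsqcup_{\rho\in\Hom(\Gamma,G)}Z^\rho,\qquad g(\rho,z)=(g\rho g^{-1},gz),
$$
where $Z^\rho$ is the fixed point set of $\rho(\Gamma)$. The $H$-variety $I_\Gamma(\ind_G^HZ)$ maps equivariantly to $H/G$,
and its fibre over the base point is $I_\Gamma Z$. Therefore
\begin{equation}\label{eq:inertia}
I_\Gamma(\ind_G^HZ)=\ind_G^H(I_\Gamma Z).
\end{equation}
The same holds for the part $I'_\Gamma Z$ corresponding to the non-trivial $\rho$. So $I'_\Gamma$ defines an additive map
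$K\to K$ which preserves effectiveness.

\begin{lemma}\label{lem:cancel}
Let $b=[X,G]-[Y,G]$ and let $p\ge7$ be a prime not dividing $|G|$. If $b\,T^{S_p}$ is effective, then so is $b$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the alternating group on $p$ letters. It is simple, so it has no non-trivial homomorphisms to $G$. Since $\Aut\Gamma=S_p$,
its non-trivial homomorphisms to $S_p$ form one free orbit under conjugation. Hence $I'_\Gamma$ takes the
$(G\times S_p)$-variety $X$ to $\ind_G^{G\times S_p}X$, and likewise for $Y$. Thus $I'_\Gamma(b\,T^{S_p})=b$.
\end{proof}

\begin{lemma}\label{lem:monodromy}
Let $X$ and $Y\ne\emptyset$ be varieties with actions of groups $G$ and $G'$. Let $p$ be an odd prime not dividing
$|G||G'|$, and let $a=\LLL\,T^{\Z/p}$. Then
$$
[X,G]\,a^2-[Y,G']\,\lambda^2(a)
$$
is not effective, whatever the dimension of $X$ may be.
\end{lemma}

\begin{proof}
For an $H$-variety $Z$, consider the finite map $\pi:(I_{\Z/p}Z)/H\to Z/H$. Let $(Z/H)_r$ be the constructible set of
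points with $r$ preimages, and put
$$
\omega[Z,H]=\sum_r r\,P((Z/H)_r)-P((I_{\Z/p}Z)/H).
$$
By (\ref{eq:inertia}) the map $\pi$ does not change under induction. Hence $\omega$ is a well-defined additive function on $K$.

Partition $Z/H$ into smooth irreducible subvarieties $U$ over which $\pi$ is an unramified covering. A covering of
degree $r$ contributes $rP(U)-P(\pi^{-1}U)$. This is zero if the covering is trivial. Otherwise $\pi^{-1}U$ has fewer than
$r$ components and the contribution is $\succ0$. So on an effective element $\omega$ is either zero or $\succ0$.

For $[X,G]\,a^2$ the map $\pi$ is a trivial covering of degree $p^2$, and $\omega=0$. For $[Y,G']\,\lambda^2(a)$ it is the
product of $Y/G'$ with the covering
$$
\left((\C^2\setminus\Delta)\times(\Z/p)^2\right)/S_2\to(\C^2\setminus\Delta)/S_2,
$$
where $\Delta$ is the diagonal and $S_2$ permutes the coordinates in both factors. The source consists of $p$ copies of
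$(\C^2\setminus\Delta)/S_2$ and $\binom p2$ copies of $\C^2\setminus\Delta$. Both varieties have $P=u^4-u^2$. Therefore the
value of $\omega$ on the element in the statement is $-\binom p2(u^4-u^2)P(Y/G')$, which has a negative leading coefficient.
\end{proof}

\section{Geometric description of the power structures over $\KK$}\label{sec:geometric}

In this section $A(t)=1+\sum_{i\ge1}[A_i,H_i]\,t^i$ and $m=[M,G]$.

\begin{definition}
A {\em forest} $\Psi$ of height $h=h(\Psi)\ge0$ is a chain of surjections $V_h\to\ldots\to V_0$ of non-empty finite sets,
together with a positive integer $i(v)$ for every $v\in V_h$. The elements of $V_0$ and $V_h$ are its roots and its leaves, and
its weight is $|\Psi|=\sum_v i(v)$. The forest is a {\em tree} if it has one root. It is {\em reduced} if none of the surjections
is bijective.
\end{definition}

Forests are considered up to isomorphism. Only finitely many reduced forests have a given weight. Put
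$$
X^\zeta_\Psi=M^{V_0}\times\prod_{v\in V_h}A_{i(v)},\qquad N_\Psi=G^{V_0}\times\prod_{v\in V_h}H_{i(v)},\qquad
G_\Psi=N_\Psi\rtimes\Aut\Psi.
$$
The group $G_\Psi$ acts on $X^\zeta_\Psi$. Let $X^\lambda_\Psi\subset X^\zeta_\Psi$ be the open set of points whose images in
$X^\zeta_\Psi/N_\Psi$ have trivial stabilizers in $\Aut\Psi$.

\begin{theorem}\label{th:forests}
For $\mu=\zeta$ and for $\mu=\lambda$ one has
$$
A(t)^m_\mu=1+\sum_{\Psi\ {\rm reduced}}(-1)^{h(\Psi)}\,[X^\mu_\Psi,G_\Psi]\,t^{|\Psi|}.
$$
\end{theorem}

\begin{proof}
For $b=\sum b_it^i\in tK[[t]]$ put $\cE(b)=\prod\mu_{b_i}(t^i)-1$. The coefficient of $t^n$ in $\cE(b)-b$ is an integer
polynomial in the elements $\mu^l(b_i)$ with $i<n$. Thus $\cE$ is a bijection, and its iterates $\cE^j$ are defined for all $j\in\Z$. Put
$$
f(j)=\cE\left(m\cdot\cE^j(A(t)-1)\right).
$$
By (\ref{eq:def-power}), $A(t)^m_\mu=1+f(-1)$.

We first compute $f(j)$ for $j\ge0$. For a tree $\tau$, define a pair $(Y_\tau,H_\tau)$ in the same way as $(X^\mu_\tau,G_\tau)$,
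but omitting the factors $M$ and $G$. Suppose that removing the root of $\tau$ leaves $k_\sigma$ copies of each tree $\sigma$.
Then $\Aut\tau=\prod_\sigma(\Aut\sigma)\wr S_{k_\sigma}$ and
$$
(Y_\tau,H_\tau)=\prod_\sigma\mu^{k_\sigma}(Y_\sigma,H_\sigma).
$$
For $\mu=\lambda$ this says that a stabilizer is trivial exactly when it is trivial on each branch and no two isomorphic branches
carry points of the same orbit. Similarly, a forest made of $k_\tau$ copies of each tree $\tau$ has
$(X^\mu_\Psi,G_\Psi)=\prod_\tau\mu^{k_\tau}(M\times Y_\tau,G\times H_\tau)$. On the other hand,
$$
\cE\Big(\sum_\alpha y_\alpha t^{d_\alpha}\Big)=\sum_{(k_\alpha)\ne0}\ \prod_\alpha\mu^{k_\alpha}(y_\alpha)\,t^{k_\alpha d_\alpha}.
$$
Induction on $j$ now gives $\cE^j(A(t)-1)=\sum_{h(\tau)=j}[Y_\tau,H_\tau]t^{|\tau|}$, and then
$f(j)=\sum_{h(\Psi)=j}[X^\mu_\Psi,G_\Psi]t^{|\Psi|}$.

Contracting the bijective steps of a forest does not change the pair $(X^\mu_\Psi,G_\Psi)$. A reduced forest of height $h$ is
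obtained in this way from exactly $\binom jh$ forests of height $j$. Hence, for $j\ge0$,
\begin{equation}\label{eq:Newton}
f(j)=\sum_{\Psi\ {\rm reduced}}\binom{j}{h(\Psi)}[X^\mu_\Psi,G_\Psi]\,t^{|\Psi|}.
\end{equation}

Call a function $g:\Z\to K$ polynomial if it is a finite sum $g(j)=\sum_r\binom jr g_r$ with $g_r\in K$. Such functions form a ring
and are determined by their values at $j\ge0$. If $g(j+1)-g(j)$ is polynomial, then so is $g$. If $g$ is polynomial, then so is
$\mu^n(g(j))$, because
$$
\mu_{g(j)}(t)=\prod_r\sum_{l\ge0}\binom{\binom jr}{l}\left(\mu_{g_r}(t)-1\right)^l
$$
and every integer-valued polynomial is an integer combination of the $\binom jr$. By the first paragraph and induction on $n$, the
coefficient of $t^n$ in $\cE^j(A(t)-1)$ is polynomial in $j\in\Z$. The coefficients of $f(j)$ are then polynomial too.
Therefore (\ref{eq:Newton}) holds for $j=-1$, where $\binom{-1}{h}=(-1)^h$.
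\end{proof}

For a free action there is a formula without signs. It is the one proposed in \cite{fGr} for all actions.

\begin{theorem}\label{th:free}
If $G$ acts freely on $M$, then both $A(t)^m_\zeta$ and $A(t)^m_\lambda$ are equal to
\begin{equation}\label{eq:free}
\sum_{(k_i)}\Big[\big(M^{\sum k_i}\setminus\Delta_G\big)\times\prod_iA_i^{k_i},\ \prod_i(G\times H_i)\wr S_{k_i}\Big]\,t^{\sum ik_i},
\end{equation}
where $(k_i)$ runs over the finitely supported sequences of non-negative integers.
\end{theorem}

\begin{proof}
It is not clear in advance that (\ref{eq:free}) depends only on the classes $[A_i,H_i]$, so we work with the pairs themselves. A {\em list} $\cA$
is a family of pairs $(A_\alpha,H_\alpha)$ with weights $d_\alpha\ge1$, finitely many of each weight. Put
$[\cA]=1+\sum[A_\alpha,H_\alpha]t^{d_\alpha}$. Define $\Pi(\cA)$ by (\ref{eq:free}), with the indices $\alpha$ in place of $i$ and with
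$t^{\sum d_\alpha k_\alpha}$. Let $\cA*\cB$ consist of the members of $\cA$, the members of $\cB$, and all products of a member of $\cA$ with
a member of $\cB$, the weights being added. Then $[\cA*\cB]=[\cA][\cB]$. Let $\cM_i(X,H)$ be the list of the pairs $\mu^l(X,H)$, $l\ge1$, with the weights $il$.
We claim that
\begin{equation}\label{eq:claims}
\Pi(\cA*\cB)=\Pi(\cA)\Pi(\cB),\qquad\Pi(\cM_i(X,H))=\mu_{m[X,H]}(t^i).
\end{equation}

Let $J$ be a finite set and let $S$ be a group of permutations of $J$. Stratify $M^J$ by the sets $\{(j,j',g):x_{j'}=gx_j\}$.
The group $G^J\rtimes S$ permutes the strata. Each orbit contains a stratum on which components from the same $G$-orbit are equal.
Since the action is free, such a stratum is determined by a partition $\pi$ of $J$, which is unique up to $S$. The stratum is
$M^\pi\setminus\Delta_G$, with one factor for each block. Its stabilizer is $G^\pi\rtimes S_\pi$, where $S_\pi\subset S$ is the stabilizer of $\pi$.
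We apply (\ref{eq:orbits}) to the preimages of these strata.

In a summand of $\Pi(\cA)\Pi(\cB)$, the factors $M$ are indexed by a set $J'\sqcup J''$. Each block of $\pi$ has at most one element in $J'$ and at most one
in $J''$. Thus a block determines a member $\gamma$ of $\cA*\cB$. The orbit of $\pi$ is determined by the numbers $k_\gamma$ of blocks of each
type, and $S_\pi=\prod S_{k_\gamma}$. In this way we get every summand of $\Pi(\cA*\cB)$ exactly once.

In $\zeta^n(M\times X,G\times H)$, a partition with $k_l$ blocks of size $l$ contributes
$$
\Big[\big(M^{\sum k_l}\setminus\Delta_G\big)\times\prod_l(X^l)^{k_l},\ \prod_l\big(G\times(H\wr S_l)\big)\wr S_{k_l}\Big].
$$
For $\lambda^n$ one replaces $X^l$ by $X^l\setminus\Delta_H$. This proves (\ref{eq:claims}). It follows that
$\Pi(\cU)=[\cU]^m_\mu$ whenever $\cU$ is a finite $*$-product of lists of the form $\cM_i(X,H)$.

For every $\cA$ and $n$ there are two such products $\cU$ and $\cV$ for which $\cA*\cU$ and $\cV$ have the same members of weights
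less than $n$, counted with multiplicities. For $n=1$ take empty lists. To pass from $n$ to $n+1$, record the members $(X,H)$ of weight $n$ of both
lists, and for each of them multiply the other list by $\cM_n(X,H)$. This equalizes the members of weight $n$ and leaves the smaller weights unchanged.
Modulo $t^n$ we then have
$$
\Pi(\cA)[\cU]^m_\mu=\Pi(\cA*\cU)\equiv\Pi(\cV)=[\cV]^m_\mu\equiv[\cA]^m_\mu[\cU]^m_\mu.
$$
Since $n$ is arbitrary, $\Pi(\cA)=[\cA]^m_\mu$.
\end{proof}

\begin{remark}
The first identity in (\ref{eq:claims}) corresponds to Property~(3) in the proof of \cite[Theorem~2]{fGr}, and it needs freeness.
For $m=T^G$, the expression (\ref{eq:free}) sends $1+t$ to $1+mt$ and sends $(1+t)^2$ to $1+2mt+mt^2$. The latter is not
$(1+mt)^2$ unless $G$ is trivial.
\end{remark}

\section{Effectiveness of power structures over $\KK$}\label{sec:effective}

\begin{theorem}\label{th:none}
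Consider an arbitrary power structure over $\KK$. Suppose that $A(t)^m$ is effective for every series $A(t)$ with non-negative integer
coefficients. Then either $m\in\Z_{\ge0}$, or $m=[M,G]$ and the set of points of $M$ with trivial isotropy group has positive dimension.
In particular, there is no effective power structure over $\KK$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:falling}, all the falling factorials of $m$ are effective. In particular $m=[M,G]$. Suppose that $M$ has only a
finite number $r$ of free orbits, so that $m_1=r$. If $m\ne r$, let $n>1$ be the smallest integer with $m_n\ne0$. The component of degree $n$ of
$m(m-1)\cdots(m-r-1)$ is
$$
m_n\prod_{0\le j\le r+1,\ j\ne r}(r-j)=-r!\,m_n.
$$
This is not effective, a contradiction. For the last statement take $m=T^G$ with $G$ non-trivial.
\end{proof}

For the two natural power structures we have a complete answer.

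\begin{theorem}\label{th:exponents}
For $m\in\KK$ the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $m$ is the class of a variety with a free action of a finite group;
\item[(2)] $A(t)^m_\lambda$ is effective for every effective $A(t)$;
\item[(3)] $A(t)^m_\zeta$ is effective for every effective $A(t)$;
\item[(4)] $m$ is effective and $A(t)^m_\lambda=A(t)^m_\zeta$ for every effective $A(t)$.
\end{enumerate}
In particular, (\ref{eq:free}) equals $A(t)^m_\mu$ for all effective $A(t)$ if and only if the action on $M$ is free.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:free}, condition (1) implies the others. Each of (2)--(4) implies that $m=[M,G]$, since $(1+t)^m_\mu=1+mt+\ldots$
Suppose that the action is not free. Write $m=m_1+m'$, and let $n>1$ be the smallest degree occurring in $m'$.

Take an odd prime $p$ not dividing $|G|$ and put $a=\LLL\,T^{\Z/p}\in K_p$. We have $(1+at)^m_\mu=(1+at)^{m_1}_\mu(1+at)^{m'}_\mu$.
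By (\ref{eq:second}), the coefficient of $t^2$ in this series is
$$
q+m_1m'a^2+\mu^2(m'a)-m'\mu^2(a),
$$
where $q$ is the coefficient of $t^2$ in the first factor. By Theorem~\ref{th:free}, $q\in K_{p^2}$. The components of $\mu^2(m'a)$ have degrees at
least $n^2p^2$. Finally, $\lambda^2(a)\in K_{p^2}$ and $\zeta^2(a)-\lambda^2(a)\in K_{2p^2}$. So for both choices of $\mu$ the component of degree $np^2$ is
$$
m_1m_n\,a^2-m_n\,\lambda^2(a).
$$
It is not effective by Lemma~\ref{lem:monodromy}. Thus (2) and (3) fail.

The coefficients of $t^2$ in $(1+t)^m_\zeta$ and $(1+t)^m_\lambda$ differ by
$\left(\zeta^2(m')-\lambda^2(m')\right)-m'\,T^{S_2}$. The components of the first term have degrees at least $2n^2$. The second term has a non-zero
component of degree $2n$. Thus (4) fails as well.
\end{proof}

One can also fix the series and vary the exponent.

\begin{theorem}\label{th:bases}
Let $A(t)=\prod_i\mu_{b_i}(t^i)$, where $\mu$ is $\zeta$ or $\lambda$. The series $A(t)^m_\mu$ is effective for every effective $m$ if and only if
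all the $b_i$ are effective.
\end{theorem}

\begin{proof}
Sufficiency follows from (\ref{eq:def-power}). Conversely, fix $i$ and write $b_j=[X_j,G]-[Y_j,G]$ for $j\le i$, with one group $G$.
Take a prime $p>\max(i,|G|,5)$ and put $m=T^{S_p}$. Grade $K$ by the $p$-adic valuation of the degree.

For $l\le i$, the isotropy groups of $\mu^l(X_j,G\times S_p)$ lie between $S_p^l$ and $(G\times S_p)\wr S_l$. Their orders therefore have valuation $l$.
The same is true for $Y_j$. Dividing the two series, we see that $\mu^l(mb_j)$ is homogeneous of valuation $l$ for $l\le i$.
Hence the part of valuation $1$ of the coefficient of $t^i$ in (\ref{eq:def-power}) is $mb_i$. So $mb_i$ is effective, and
Lemma~\ref{lem:cancel} applies.
\end{proof}

\begin{remarks}
{\bf 1.} The proof of Theorem~\ref{th:none} also applies to the subring generated by the elements $T^G$. This is the ring of values of the universal Euler
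characteristic of \cite{Univ}. Contrary to a statement deduced there from \cite{fGr}, it has no effective power structure.

\noindent{\bf 2.} If $M$ has infinitely many free orbits, then $[M,G]-j$ is effective for every $j\ge0$. Hence, if one admits non-negative rational multiples of
effective classes, every $m$ allowed by Theorem~\ref{th:none} preserves effectiveness for the power structure $A^m=\sum_n\binom mn(A-1)^n$ over $K\otimes\Q$.
We do not decide which of these $m$ can preserve effectiveness for power structures over $K$ other than the two natural ones.

\noindent{\bf 3.} Theorems~\ref{th:forests}--\ref{th:bases} also hold for the ring $K_0^{\rm fGr}(\Vect)$ of varieties with equivariant vector bundles $E$
from \cite{fGr}. One defines the degree at a point $z$ as $|G_z|\cdot2^{\dim E_z}$, so that ``free'' has to be read as ``free, with the bundle of rank zero''.
The bundles are carried along in all the constructions, and Lemma~\ref{lem:monodromy} is applied after forgetting them.
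\end{remarks}

\section{Generalized Euler characteristics with arbitrary fermion shifts}\label{sec:shifts}

Let $R$ be the ring obtained from $K_0(\Var)$ by adjoining the powers $\LLL^q$, $q\in\Q$. These powers are linearly independent over $\Z$, as one sees by applying $P$.
We use the standard power structure over $R$ \cite{Steklov,GPh}. It comes from the $\lambda$-structure
$$
(1-t)^{-[X]\LLL^q}=\sum_{l\ge0}[S^lX]\,\LLL^{lq}t^l.
$$
In particular, $(1-t^n)^{\LLL^qb}=(1-\LLL^qt^n)^b$.

Fix $k\ge1$ and put $D=(\Q/\Z)^k=\Hom(\Z^k,\Q/\Z)$. Subgroups $\Lambda\subset\Z^k$ of index $n$ correspond to their annihilators $F\subset D$,
which are the subgroups of order $n$. One has $\Hom(\Lambda,\Q/\Z)=D/F$.

\begin{definition}
A {\em shift} on $\Lambda$ is an arbitrary function $s:\Hom(\Lambda,\Q/\Z)\to\Q$. Let $E$ be an equivariant vector bundle over a $G$-variety $Z$.
For $(\rho,z)\in I_\Lambda Z$, the group $\Lambda$ acts on $E_z$ by characters $e^{2\pi i\theta^{(1)}},\ldots,e^{2\pi i\theta^{(d)}}$. Put
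$s(\rho,z)=\sum_js(\theta^{(j)})$. Let $(I_\Lambda Z)_q$ be the set where this locally constant function equals $q$.
The {\em generalized Euler characteristic with the shift $s$} is
$$
\chi_s(Z,E,G)=\sum_{q\in\Q}[(I_\Lambda Z)_q/G]\,\LLL^q\in R.
$$
\end{definition}

This invariant is additive and multiplicative. By (\ref{eq:inertia}) it is a ring homomorphism $K_0^{\rm fGr}(\Vect)\to R$.

Let $\{x\}\in[0,1)$ be the fractional part, and let $\delta$ be the characteristic function of the zero element of a group.
For rational weights $\varphi_1,\ldots,\varphi_k$, consider the following shifts on $\Z^k$:
$$
s'(\theta)=\sum_{i=1}^k\varphi_i\{\theta_i\},\qquad
s''(\theta)=\sum_{i=1}^k\varphi_i\{\theta_i\}\,\delta(\theta_{i+1})\cdots\delta(\theta_k).
$$
Unwinding the recursive definitions, one finds that $\chi_{s'}(Z,E,G)$ is the characteristic $[Z,E,G]^k_{\overline\varphi}$ of \cite{fGr}.
For smooth $Z$, the class $\chi_{s''}(Z,TZ,G)$ is the characteristic of order $k$ of \cite{GPh}. The two shifts differ because \cite{GPh} passes at each step to
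the tangent bundle of the fixed point set, while \cite{fGr} keeps the whole bundle.

For a function $s$ on $D$ and a finite subgroup $F\subset D$, define a function on $D/F$ by
$$
s_F(\theta+F)=\sum_{\eta\in F}s(\theta+\eta).
$$
It is a shift on the lattice corresponding to $F$. Put
$$
\Xi_s(Z,E,G;t)=1+\sum_{n\ge1}\chi_s(Z^n,E^n,G\wr S_n)\,t^n.
$$

\begin{theorem}\label{th:series}
For every shift $s$ on $\Z^k$ one has
$$
\Xi_s(Z,E,G;t)=\prod_{F}\left(1-t^{|F|}\right)^{-\chi_{s_F}(Z,E,G)},
$$
where $F$ runs over the finite subgroups of $D$.
\end{theorem}

\begin{proof}
We use the decomposition from \cite{Tam2} and keep track of the shifts. The group $G\wr S_n$ is the automorphism group of a free right $G$-set $Q$ with $n$ orbits,
and $Z^n$ is the variety of maps $x:Q\to Z$ with $x(yg)=g^{-1}x(y)$. Conjugacy classes of homomorphisms $\Z^k\to G\wr S_n$ are isomorphism classes of such sets
with a commuting action of $\Z^k$. Their centralizers are the automorphism groups of these objects.

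Such an object splits uniquely into pieces lying over the $\Z^k$-orbits in $Q/G$. A piece has the form $\Z^k\times_\Lambda G$, where $\Lambda$ is the stabilizer of a point of the
orbit and acts on $G$ through a homomorphism $\rho:\Lambda\to G$. As $\Z^k$ is Abelian, the pieces are classified by $\Lambda$ and the conjugacy class of $\rho$.

The automorphism group of a piece is generated by the centralizer $C_G(\rho)$ and by $\Z^k$. The corresponding fixed point set is $Z^\rho$, and $\Z^k$ acts on it trivially.
The fibre of the bundle at $z\in Z^\rho$ is the representation of $\Z^k$ induced from the representation $E_z$ of $\Lambda$. Its characters are all the extensions of the characters of
$E_z$. So its shift is $s_F(\rho,z)$, where $F$ is the annihilator of $\Lambda$.

For $l$ copies of the piece, the quotient of the fixed point set by the automorphism group is $S^l(Z^\rho/C_G(\rho))$, and the shifts of the $l$ points add up.
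Let $Z^\rho_q$ be the subset of $Z^\rho$ where $s_F(\rho,z)=q$. The sum over $l\ge0$ equals
$$
\prod_q\left(1-t^{|F|}\right)^{-[Z^\rho_q/C_G(\rho)]\,\LLL^q}.
$$
Contributions of non-isomorphic pieces multiply. Since $(I_\Lambda Z)_q/G=\bigsqcup_{[\rho]}Z^\rho_q/C_G(\rho)$, the product over all $\Lambda$ and $[\rho]$ is the required one.
\end{proof}

\section{Macdonald type equations}\label{sec:Macdonald}

A {\em Macdonald type equation} for $\chi_s$ is an identity
\begin{equation}\label{eq:Mac}
\Xi_s(Z,E,G;t)=B_d(t)^{\chi_s(Z,E,G)}
\end{equation}
for bundles $E$ of constant rank $d$, in which the series $B_d(t)\in1+tR[[t]]$, $d\ge0$, do not depend on $(Z,E,G)$. In \cite{fGr} and \cite{GPh} it is stated
for $s'$ and $s''$ respectively, with
\begin{equation}\label{eq:stated}
B_d(t)=\prod_{r_1,\ldots,r_k\ge1}\left(1-\LLL^{\Phi(r)d/2}\,t^{r_1\cdots r_k}\right)^{-r_2r_3^2\cdots r_k^{k-1}},
\end{equation}
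where $\Phi(r)=\sum_i\varphi_i\,r_1\cdots r_{i-1}(r_i-1)$.

\begin{example}
Let $k=2$, $\varphi_1=0$, $\varphi_2=1$ and $v=\LLL^{1/2}$. Let $Z$ be a point and let $E$ be the sign representation of $G=\Z/2$. Then $\chi_{s'}(Z,E,G)=2+2v$.
The group $G\wr S_2$ is dihedral of order $8$. Its five conjugacy classes have the ages $0,\frac12,\frac12,1,1$, and their centralizers have $5,4,4,5,4$ conjugacy classes.
So the coefficient of $t^2$ in $\Xi_{s'}$ is $5+8v+9v^2$. Equations (\ref{eq:Mac}) and (\ref{eq:stated}) would give $5+10v+7v^2$.
\end{example}

\begin{theorem}\label{th:shifts}
For a shift $s$ on $\Z^k$ the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\chi_s$ satisfies a Macdonald type equation;
\item[(2)] it satisfies one for the triples $(V,TV,G)$, where $V$ is a linear representation of a finite Abelian group $G$;
\item[(3)] there exists $c\in\Q$ such that, for $f=s-c$ and for every finite subgroup $F\subset D$, one has
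\begin{equation}\label{eq:distribution}
f_F=f\circ\gamma_F\quad\text{for some isomorphism }\gamma_F:D/F\to D.
\end{equation}
\end{enumerate}
In this case $B_d(t)$ is unique. It is given by (\ref{eq:stated}) with $\Phi(r)=2c\,(r_1\cdots r_k-1)$.
\end{theorem}

Condition (\ref{eq:distribution}) is a variant of the distribution relation of \cite{Kubert}.

\smallskip
\begin{proof}
Assume (3), and let $\Lambda$ correspond to $F$. The isomorphism $\gamma_F$ is dual to an isomorphism of the profinite completions of $\Z^k$ and $\Lambda$.
The latter identifies the $G$-varieties $I_\Lambda Z$ and $I_{\Z^k}Z$ and transforms the characters by $\gamma_F$. Since $s_F=s\circ\gamma_F+c(|F|-1)$, we get
$\chi_{s_F}=\LLL^{cd(|F|-1)}\chi_s$ for bundles of rank $d$. The number of subgroups of index $n$ in $\Z^k$ is $\sum_{r_1\cdots r_k=n}r_2r_3^2\cdots r_k^{k-1}$.
So Theorem~\ref{th:series} gives (1), with the indicated series. This series is unique because $\chi_s(V,TV,\{e\})$ is a power of $\LLL$ and hence invertible.

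Clearly (1) implies (2). Assume (2), and put $c_F=s_F(0)-s(0)$. We first show that for every $F$ there is an isomorphism $\gamma_F:D/F\to D$ with
\begin{equation}\label{eq:weak}
s_F=s\circ\gamma_F+c_F.
\end{equation}
Write $B_d(t)=\prod_n(1-t^n)^{-b_{n,d}}$. By Theorem~\ref{th:series} and the uniqueness of such factorizations,
$\sum_{|F|=n}\chi_{s_F}=b_{n,d}\,\chi_s$ on the triples in (2) with $\dim V=d$. The trivial group gives $b_{n,d}=\sum_{|F|=n}\LLL^{dc_F}$. Thus, on all these triples,
\begin{equation}\label{eq:sums}
\sum_{|F|=n}\chi_{s_F}=\sum_{|F|=n}\chi_{s+c_F}.
\end{equation}

Let $C=\Hom(G,\Q/\Z)$, and let $V$ contain each character $\alpha\in C$ with multiplicity $\nu_\alpha$. Homomorphisms $\rho:\Lambda\to G$ are dual to homomorphisms $h:C\to\Hom(\Lambda,\Q/\Z)$.
One has $[V^\rho/G]=\LLL^{\dim V^\rho}$. Indeed, $V^\rho$ is a disjoint union of coordinate tori, and the quotient of a torus by a finite subgroup is a torus of the same dimension.
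So for every shift $\sigma$ on $\Lambda$,
$$
\chi_\sigma(V,TV,G)=\sum_h\LLL^{\sum_\alpha\nu_\alpha(\sigma+\delta)(h\alpha)}.
$$
Finitely many distinct vectors in $\Q^C$ can be separated by the scalar product with a suitable $\nu\in\Z_{\ge0}^C$. Hence (\ref{eq:sums}) gives an equality of multisets of
functions on $C$:
$$
\big\{(s_F+\delta)\circ h\big\}_{|F|=n,\ h:C\to D/F}=\big\{(s+c_F+\delta)\circ h\big\}_{|F|=n,\ h:C\to D}.
$$
It holds for every finite Abelian group $C$. Each $h$ comes from a unique injective homomorphism of a quotient of $C$. By induction on $|C|$, the equality remains true when only
injective $h$ are counted. (This is the counting argument of L.~Lov\'asz \cite{Lovasz}.) For injective $h$ one has $\delta\circ h=\delta$, so the term $\delta$ can be dropped.

Denote the $N$-torsion of $D$ by $D[N]$, and take $C=(\Z/N)^k$. The injective $h$ are then the isomorphisms onto $(D/F)[N]$ and onto $D[N]$ respectively. Thus for a given $F$ there are a subgroup $F'$ and an
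isomorphism $\gamma:(D/F)[N]\to D[N]$ such that $s_F=s\circ\gamma+c_{F'}$ on $(D/F)[N]$. Evaluation at $0$ shows that $c_{F'}=c_F$. As $N$ varies, the non-empty finite sets of such $\gamma$ form an inverse
system under restriction. Any element of its limit satisfies (\ref{eq:weak}).

It remains to compute $c_F$. For $F_1\subset F_2$, summing (\ref{eq:weak}) for $F_1$ over $F_2/F_1$ gives
$$
c_{F_2}=c_{\gamma_{F_1}(F_2/F_1)}+|F_2/F_1|\,c_{F_1}.
$$
Apply this to $F_2=\{\theta:N\theta\in F\}$, first with $F_1=F$ and then with $F_1=D[N]$. We obtain
\begin{equation}\label{eq:cocycle}
c_{D[N]}+N^kc_F=c_{F''}+|F|\,c_{D[N]},
\end{equation}
where $F''\subset D$ is a subgroup isomorphic to $F$. For $F=D[2]$ one necessarily has $F''=F$. This gives $c_{D[N]}=c(N^k-1)$ with $c=c_{D[2]}/(2^k-1)$.
For an arbitrary $F$ there are only finitely many possibilities for $F''$. Dividing (\ref{eq:cocycle}) by $N^k$ and letting $N\to\infty$, we get $c_F=c(|F|-1)$.
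Now (\ref{eq:weak}) becomes (\ref{eq:distribution}).
\end{proof}

\begin{corollary}\label{cor:old}
Let $k\ge2$ and let $s$ be $s'$ or $s''$. Then $\chi_s$ satisfies a Macdonald type equation if and only if $\varphi_1=\ldots=\varphi_k=0$.
This remains true if only smooth varieties with their tangent bundles are considered.
\end{corollary}

\begin{proof}
The zero shift satisfies (\ref{eq:distribution}). Conversely, evaluating (\ref{eq:distribution}) at $0$ for $F=\{0,\eta\}$ gives $s(\eta)=c$ for every $\eta$ of order two.
Let $e_1,\ldots,e_k$ be the standard basis of $\Q^k$. Taking $\eta=e_i/2$, we get $\varphi_i=2c$ for all $i$.

For $s'$, the element $\eta=(e_1+e_2)/2$ gives $2c=c$, so $c=0$.

For $s''$ we now have $s''(\theta)=2c\{\theta_i\}$, where $\theta_i$ is the last non-zero coordinate of $\theta$, and $s''(0)=0$. Hence $|f|\le|c|$ everywhere.
For $F=\{0,e_1/2\}$, however, $f_F(e_k/8+F)=-3c/2$. By (\ref{eq:distribution}), $c=0$.
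\end{proof}

\begin{corollary}\label{cor:new}
Equation (\ref{eq:Mac}) with the series (\ref{eq:stated}) holds for some shift $s$ if and only if all the weights $\varphi_i$ are equal to one number $\varphi$.
In that case it holds, for every $k\ge1$, for
$$
s(\theta)=\varphi\left(\tfrac12+\left(\{\theta_1\}-\tfrac12\right)\delta(\theta_2)\cdots\delta(\theta_k)\right).
$$
\end{corollary}

\begin{proof}
Comparing the elements $b_{2,1}$ for (\ref{eq:stated}) and for the series in Theorem~\ref{th:shifts}, we get $\sum_i2^{i-1}\LLL^{\varphi_i/2}=(2^k-1)\LLL^c$. So the weights must be equal.

For equal weights one has $\Phi(r)=\varphi(r_1\cdots r_k-1)$, and we have to check (\ref{eq:distribution}) with $c=\varphi/2$. The function $f$ is supported on
$D_1=\Q/\Z\times0\subset D$. There it equals $\varphi\beta(\theta_1)$, where $\beta(x)=\{x\}-\frac12$. Let $r=|F\cap D_1|$. The function $f_F$ is supported on the image of $D_1$ in $D/F$.
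By the classical identity $\sum_{j=0}^{r-1}\beta(x+j/r)=\beta(rx)$, it equals $\varphi\beta(r\theta_1)$ on this image.
The map $\theta_1\mapsto r\theta_1$ identifies the image with $D_1$. The image is divisible, so it is a direct summand of $D/F$, and its complement is isomorphic to
$D/(D_1+F)\cong(\Q/\Z)^{k-1}$. Hence the identification extends to the required isomorphism $\gamma_F$.
\end{proof}

\begin{remark}
Let $g_1,\ldots,g_k$ be commuting elements fixing a point $z$, and let $E'\subset E_z$ be the subspace fixed by $g_2,\ldots,g_k$. The shift of Corollary~\ref{cor:new} is
$$
\varphi\left({\rm age}(g_1|_{E'})+\tfrac12\,{\rm codim}\,E'\right).
$$
For $k=1$ this is the usual fermion shift of weight $\varphi$, and one recovers the equation of \cite{Steklov} and \cite[Proposition~1]{GPh}.
\end{remark}

\end{document}
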